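\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{A Short Proof of the Most-Discerning Implementation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Kattwinkel show that an assignment of pass--fail tests to types suffices for every implementation problem exactly when it is most-discerning. We give a short proof of this theorem for arbitrary Polish spaces of types, tests, and decisions. For sufficiency, we write the new mechanism as an explicit formula in the old one, using the score conversion of least slope. The argument needs no preliminary revelation principle, no disintegration of measures, and no measurable selection theorem. For necessity, we use a single environment, in which the principal awards a prize that every type wants.
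\end{abstract}

\noindent\emph{Keywords:} probabilistic verification, discernment order, score conversion.

\noindent\emph{JEL Codes:} D82, D86.

\section{Introduction}\label{sec:intro}

A principal who can check an agent's claims must decide which check to run. A seller offering a student discount, for instance, could ask for an identity card or for a university email address. Each check lets some false claims through, and the better choice could depend on what is being sold and on what the buyer wants.

\citet{BK} determine when it does not. They order tests by how well they distinguish a given type from the rest. Their main result (Theorem 2) states that one assignment of tests to types serves in every decision environment if and only if each type is assigned a greatest test in his own order.\footnote{References to their results and appendices follow the January 2025 version of arXiv:1908.05556.}

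The purpose of this paper is to prove that result more simply. The original proof has four parts: a revelation principle, a measurable selection of conversions between test scores, a replacement of tests by way of those conversions, and a converse that builds a decision environment for each test.

Our proof views a score conversion as a line. Plot each type's passage rates on two tests as a point in the unit square. A conversion is a nondecreasing line through one point that stays weakly below all the others. If there is such a line, then there is a flattest one, and its slope has a formula (Lemma \ref{lem:flat}). Thus nothing has to be selected. With this formula we pass in one step from an arbitrary mechanism to the desired one. Conversely, when the only decision is whether to award a prize, the incentive constraints themselves describe such a line.

Section \ref{sec:model} recalls the model. Section \ref{sec:order} gives the formula and states the theorem. Section \ref{sec:discussion} compares the two proofs, Section \ref{sec:literature} reviews related work, and Section \ref{sec:conclusion} concludes. The complete proofs are in Appendix \ref{sec:proofs}.

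\section{Model}\label{sec:model}

The model and terminology are those of \citet{BK}.

\subsection{Setting}

\paragraph{Principal--agent environment}
An agent (he) privately knows his type $\theta\in\Theta$, and a principal (she) chooses a decision $x\in X$. The agent's utility $u\colon X\times\Theta\to\mathbf R$ is bounded and Borel, and he evaluates lotteries by expected utility. The pair $(X,u)$ is a \emph{decision environment}.

\paragraph{Verification}
The principal administers one test from a set $T$. If type $\theta$ tries on test $\tau$, he passes (score $1$) with probability $\pi(\tau|\theta)$ and otherwise fails (score $0$). If he does not try, he fails. Trying is free and unobserved. The spaces $\Theta$, $T$, and $X$ are Polish, and $\pi$ is Borel.

\paragraph{Mechanisms and strategies}
A mechanism $(M,M';t,r',g)$, with Polish message spaces $M$ and $M'$, and a strategy $(r,a)$ generate play as follows. Type $\theta$ sends a message $m\sim r(\theta)$. The principal draws a test $\psi\sim t(m)$ and a reply $m'\sim r'(m,\psi)$. Having seen the \emph{history} $h=(m,\psi,m')$, the agent tries with probability $a(\theta,h)$. After score $s$, the decision is drawn from $g(h,s)\in\Delta(X)$.

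All components of mechanisms and strategies are universally measurable, which we shorten to \emph{measurable}. Appendix \ref{sec:meas} states the textbook facts about this notion that we use.

\subsection{Implementation}

A social choice function $f\colon\Theta\to\Delta(X)$ is \emph{implementable} if it is induced by some mechanism and some strategy that is optimal for every type.

A \emph{testing function} is a measurable map $\hat t\colon\Theta\to T$.\footnote{Measurability is the model's standing requirement on testing rules. Without it, $\hat t$ could not be part of a mechanism.} Write
\[
\alpha(\theta|\theta')=\pi(\hat t(\theta)|\theta').
\]
In a \emph{canonical mechanism} with testing rule $\hat t$, the agent reports a type $\theta$ and takes test $\hat t(\theta)$. After score $s$, he receives a lottery $G_\theta(s)\in\Delta(X)$, which is measurable in $\theta$. This mechanism \emph{canonically implements} $f$ if reporting truthfully and trying is optimal for every type and induces $f$.

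Extend $G_\theta$ affinely to $[0,1]$, so that $G_\theta(z)$ is the lottery from reporting $\theta$ and passing with probability $z$. By varying his probability of trying, type $\theta'$ can reach exactly the values $z\in[0,\alpha(\theta|\theta')]$. A random report only averages the payoffs from pure reports. Canonical implementation therefore means that, for all types $\theta$ and $\theta'$,
\begin{align}
G_\theta(\alpha(\theta|\theta))&=f(\theta),\label{eq:outcome}\\
u(G_\theta(z),\theta')&\le u(f(\theta'),\theta')\qquad\text{whenever }0\le z\le\alpha(\theta|\theta').\label{eq:IC}
\end{align}

\section{Ordering tests}\label{sec:order}

\subsection{Discernment orders}

\begin{defn}[$\theta$-discernment]\label{def:order}
Test $\tau$ is \emph{more $\theta$-discerning} than test $\psi$, written $\tau\succeq_\theta\psi$, if some nondecreasing affine map $k\colon[0,1]\to[0,1]$ satisfies
\begin{equation}\label{eq:conversion}
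k(\pi(\tau|\theta'))\le\pi(\psi|\theta')\quad\text{for all }\theta',\text{ with equality at }\theta'=\theta.
\end{equation}
We call such a map a \emph{conversion}. A testing function $\hat t$ is \emph{most-discerning} if $\hat t(\theta)\succeq_\theta\psi$ for all $\theta$ and $\psi$.
\end{defn}

This is the original definition in different notation. The probabilities $k_0\le k_1$ of \citet{BK} are $k(0)$ and $k(1)$: a score $s$ on test $\tau$ is counted as a pass on test $\psi$ with probability $k(s)$.

A conversion goes through the point $(\pi(\tau|\theta),\pi(\psi|\theta))$, so only its slope is free. The types who do worse than $\theta$ on test $\tau$ force this slope to be at least
\begin{equation}\label{eq:slope}
\lambda(\theta,\tau,\psi)=\sup\left(\{0\}\cup\left\{\frac{\pi(\psi|\theta)-\pi(\psi|\theta')}{\pi(\tau|\theta)-\pi(\tau|\theta')}\;:\;\pi(\tau|\theta')<\pi(\tau|\theta)\right\}\right).
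\end{equation}
Flattening the line cannot violate any of the remaining constraints. So if any slope works, this one does.

\begin{lem}[Flattest conversion]\label{lem:flat}
The function $\lambda\colon\Theta\times T\times T\to[0,\infty]$ is measurable. If $\tau\succeq_\theta\psi$, then
\begin{equation}\label{eq:flat}
k(z)=\pi(\psi|\theta)+\lambda(\theta,\tau,\psi)\,\bigl(z-\pi(\tau|\theta)\bigr)
\end{equation}
is a conversion.
\end{lem}

\citet[Proposition 3]{BK} use explicit conversions at the opposite extreme, with $k(0)=0$ or $k(1)=1$, to obtain sufficient conditions for discernment. Those conversions cannot serve here, because they need not exist when $\tau\succeq_\theta\psi$.

\begin{exmp}[Flattest v.\ steepest]
Three types have passage rates $(0,\frac14)$, $(\frac12,\frac12)$, and $(1,\frac34)$ on the tests $(\tau,\psi)$. Let $\theta$ be the middle type. The first type requires a slope of at least $\frac12$, and the third requires a slope of at most $\frac12$. The only conversion is $k(z)=\frac14+\frac z2$, which is the line \eqref{eq:flat}.
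\end{exmp}

\subsection{Implementation with most-discerning testing}

The \emph{prize environment} has $X=\{0,1\}$ and $u(x,\theta)=x$. There we identify a lottery with the probability that it awards the prize, $x=1$.

\begin{thm}[Most-discerning implementation]\label{thm:main}
Given $\Theta$ and $(T,\pi)$, the following conditions on a testing function $\hat t$ are equivalent.
\begin{enumerate}
\item The function $\hat t$ is most-discerning.
\item Whatever the decision environment, each implementable social choice function is canonically implementable with testing rule $\hat t$.
\item In the prize environment, for each test $\psi$, the social choice function $\pi(\psi|\cdot)$ is canonically implementable with testing rule $\hat t$.
\end{enumerate}
\end{thm}

The equivalence of conditions 1 and 2 is Theorem 2 of \citet{BK}. Condition 3 is a by-product of our proof.

The idea is as follows. Under condition 1, the principal answers the report $\theta$ with test $\hat t(\theta)$. Only after seeing the score does she simulate the old mechanism, playing type $\theta$'s old strategy herself and substituting the converted score for the result of trying on the simulated test. A truthful agent who tries gets his old lottery. Any other behavior yields a lottery that he could have obtained before. Under condition 3, the constraints \eqref{eq:outcome} and \eqref{eq:IC} say that $G_\theta$ itself satisfies \eqref{eq:conversion}. If this line slopes downward, a horizontal line works in its place.

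\section{Discussion of the proof}\label{sec:discussion}

The economic idea behind sufficiency belongs to \citet{BK}: converting scores gives no type a new deviation. Our proof removes three constructions that surround this idea in theirs.

\paragraph{The intermediate mechanism}
The original proof first produces a canonical mechanism with a random test (their Appendix A.1). That test is correlated with a simulated message, which the outcome rule cannot remember. The message is recovered by disintegration of measures, and a second disintegration handles random reports. In our construction the real test does not depend on the simulation, so the whole history is integrated out at once. Deviations are checked one report at a time.

\paragraph{The selection argument}
To choose conversions measurably, the original proof studies the correspondence of all conversions (their Appendix B.7). It uses the measurable projection theorem three times, the joint measurability of Carath\'eodory functions, and the Kuratowski--Ryll-Nardzewski theorem. Formula \eqref{eq:flat} replaces this argument. What remains is one projection of a Borel set, to show that the supremum in \eqref{eq:slope} is measurable. Even that is unnecessary if $\Theta$ is countable or each $\pi(\tau|\cdot)$ is continuous, since the supremum can then be taken over a fixed countable dense set of types.

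\paragraph{The tailored environments}
The original converse uses three decisions, type-dependent utilities fitted to the test $\psi$, and a mechanism fitted to the pair $(\theta,\psi)$ (their Appendix A.4). Ours uses two decisions, one utility function for all types and tests, and mechanisms without communication.

\medskip
Their tools also give results outside the theorem, including a version of sufficiency for tests with more than two scores. We do not reprove that extension. Lemma \ref{lem:flat}, like the theorem, concerns pass--fail tests.

\section{Related literature on verification}\label{sec:literature}

The most-discerning property generalizes the nested range condition of \citet{GL} and the normality condition of \citet{BW}. The only earlier proof of the equivalence of conditions 1 and 2 that we know is that of \citet{BK}.\footnote{As we recall, their 2019 working paper also describes the candidate conversions by a single parameter. We claim no novelty for the reduction to one dimension, only for the use of the least slope in place of a selection theorem.} \citet{BDL} independently prove a related replacement result in a more general model of stochastic evidence; see \citet[Section 8]{BK} for the relation between the models.

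Letting the principal play the agent's strategy is the usual argument for the revelation principle \citep{Myerson}. Letting her also simulate his decision to try is taken from \citet[Proposition 1]{BK}. Conversions are analogues of the garblings of \citet{Blackwell}, and composing them with decision rules is in the spirit of \citet{deOliveira}.

Closest to our converse is \citet[Theorem 5.1]{WZ}. With finitely many types and signals that agents cannot influence, they characterize a different order on verification technologies through the allocation of an object that every type wants. Our prize environment is the one-agent version of that allocation problem, except that the agent can fail on purpose. That option is what delivers a nondecreasing conversion.

\section{Conclusion}\label{sec:conclusion}

With pass--fail tests, both directions of the implementation theorem are statements about lines in the unit square. The flattest conversion turns any mechanism into a canonical one by an explicit formula. And if a testing function is inadequate for some implementation problem, then it is already inadequate for awarding a single prize.

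\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Universal measurability}\label{sec:meas}

A subset of a Polish space is universally measurable if it lies in the completion of the Borel $\sigma$-algebra under every Borel probability measure. We use two standard facts \citep[Sections 7.6--7.7]{BS}. Let $Y$ and $Z$ be Polish.
\begin{itemize}
\item[(U1)] The projection on $Y$ of a Borel subset of $Y\times Z$ is universally measurable.
\item[(U2)] Compositions of universally measurable maps between Polish spaces are universally measurable. So is $y\mapsto\int\phi(y,z)\,\kappa(\mathrm dz|y)$, for any bounded, universally measurable $\phi\colon Y\times Z\to\mathbf R$ and any universally measurable probability kernel $\kappa$.
\end{itemize}
The model already relies on (U2) to define the social choice function induced by a mechanism and a strategy.

\subsection{Proof of Theorem \ref{thm:main}}

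$(1)\Rightarrow(2)$. Let the mechanism $(M,M';t,r',g)$ and the strategy $(r,a)$ implement $f$. Let $\E_\theta$ denote expectation over the history $h=(m,\psi,m')$ when $m\sim r(\theta)$. The law of this history does not depend on the sender's true type. Let $k_{\theta,\psi}$ be the conversion \eqref{eq:flat} with $\tau=\hat t(\theta)$. For $z\in[0,1]$, set
\begin{align*}
w_\theta(h,z)&=a(\theta,h)\,k_{\theta,\psi}(z)\in[0,1],\\
G_\theta(z)&=\E_\theta\bigl[\,w_\theta(h,z)\,g(h,1)+(1-w_\theta(h,z))\,g(h,0)\,\bigr]\in\Delta(X).
\end{align*}
The lottery $G_\theta(z)$ is affine in $z$. It is measurable in $\theta$ by Lemma \ref{lem:flat} and (U2). It is the outcome of the old mechanism for an agent who sends $m\sim r(\theta)$ and then passes with probability $w_\theta(h,z)$.

If $z=\alpha(\theta|\theta)$, the equality in \eqref{eq:conversion} gives $w_\theta(h,z)=a(\theta,h)\pi(\psi|\theta)$. This is type $\theta$'s passage probability under his old strategy, so \eqref{eq:outcome} holds.

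If $0\le z\le\alpha(\theta|\theta')$, monotonicity and the inequality in \eqref{eq:conversion} give
\[
w_\theta(h,z)\le k_{\theta,\psi}(\alpha(\theta|\theta'))\le\pi(\psi|\theta').
\]
Hence type $\theta'$ can obtain $G_\theta(z)$ in the old mechanism: he sends $m\sim r(\theta)$ and tries with probability $w_\theta(h,z)/\pi(\psi|\theta')$, where $0/0=0$. Since his optimal strategy there yields $f(\theta')$, we get \eqref{eq:IC}.

\medskip\noindent
$(2)\Rightarrow(3)$. Give every agent test $\psi$, and award the prize exactly when he passes. Trying is optimal, so $\pi(\psi|\cdot)$ is implementable and condition 2 applies.

\medskip\noindent
$(3)\Rightarrow(1)$. Fix $\theta$ and $\psi$. With $f=\pi(\psi|\cdot)$, constraints \eqref{eq:outcome} and \eqref{eq:IC} show that the affine map $G_\theta\colon[0,1]\to[0,1]$ satisfies \eqref{eq:conversion} for $\tau=\hat t(\theta)$. If $G_\theta$ is nondecreasing, it is a conversion. If it is decreasing, then \eqref{eq:outcome}, together with \eqref{eq:IC} at $z=0$, gives
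\[
\pi(\psi|\theta)\le G_\theta(0)\le\pi(\psi|\theta')\quad\text{for all }\theta',
\]
so the constant map with value $\pi(\psi|\theta)$ is a conversion. In both cases, $\hat t(\theta)\succeq_\theta\psi$.\qed

\subsection{Proof of Lemma \ref{lem:flat}}

For $c\ge0$, the set $\{\lambda>c\}$ is the projection of the Borel set of tuples $(\theta,\tau,\psi,\theta')$ at which the ratio in \eqref{eq:slope} has a positive denominator and exceeds $c$. So $\lambda$ is measurable by (U1).

Suppose $\tau\succeq_\theta\psi$, and let $\tilde k(z)=\pi(\psi|\theta)+\ell\,(z-\pi(\tau|\theta))$ be any conversion. By \eqref{eq:conversion}, each ratio in \eqref{eq:slope} is at most $\ell$, so $0\le\lambda(\theta,\tau,\psi)\le\ell$. Thus $k$ is nondecreasing, and $k(z)$ lies between $\pi(\psi|\theta)$ and $\tilde k(z)$, hence in $[0,1]$. It remains to check \eqref{eq:conversion} for $k$. The equality is immediate. If $\pi(\tau|\theta')<\pi(\tau|\theta)$, the inequality holds by the definition of $\lambda$. Otherwise,
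\[
k(\pi(\tau|\theta'))\le\tilde k(\pi(\tau|\theta'))\le\pi(\psi|\theta').\tag*{\qedsymbol}
\]

\end{document}
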